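# Pairing, Jets and Anomalous Transport in the Point Vortex Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of vortices and passive tracers is studied in a gas of $N$ identical point vortices in Gibbs equilibrium, at any inverse temperature $\beta>0$. Transport, measured by the arclength of trajectories, is proved to be superdiffusive, with bounds independent of $N$. The anomaly comes from close pairs of vortices and from jets of tracers travelling with a vortex. Such a structure of size $r$ survives for a time $r^{-p'}$, for every $p'<p=\min(2+2\beta,4+\beta)$. As a result, pairing and trapping times have heavy tails at every temperature, and the second moment exponent of a vortex satisfies $\mu(2)\ge 2-\beta/p>1$ in the thermodynamic limit. This bound tends to the ballistic value at high temperature. The proof combines an adiabatic invariant of arbitrary order with estimates of the flux through rare configurations.

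## I. Introduction

A particle that quickly forgets its past spreads diffusively, with a variance proportional to time. When the dynamics contains long-lived structures, the variance may instead grow like $t^\mu$ with $\mu>1$. In Hamiltonian systems with few degrees of freedom this is usually attributed to stickiness near islands of regular motion. It is much less clear that the effect survives in a large system, where the surroundings can act as a noise and destroy the structures.

Point vortices are a natural model for this question. Simulations show cores of tracers attached to each vortex [1], as well as long-lived pairs in systems of four [2] and of a hundred [3] vortices. Leoncini and Zaslavsky [4] (see also [5]) measured the moments of the arclength for 4 and 16 identical vortices and found $\mu\approx1.8$. They traced this value to vortex pairing and to jets of tracers, whose lifetimes had densities $\tau^{-\gamma}$ with $\gamma\approx2.7$ to $2.8$. They noted that the lifetimes would have an infinite second moment if these laws could be extrapolated. They also suggested that the anomaly persists for more vortices, provided that pairing does.

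The rigorous stability results that we know of concern a fixed number of vortices. Khanin [6] constructed quasiperiodic hierarchical clusters, and long-time stability has recently been proved for hierarchical configurations [7] and for a close pair in a domain [8]. These arguments need the whole configuration to be under control. In a large gas this fails, because there are always other close pairs, and they turn as fast as the pair under study.

In this paper we prove persistence of the anomaly for equilibrium initial data, at every positive temperature and uniformly in $N$. The three difficulties are the long range of the interaction, the other close pairs, and the approach of a third vortex. We borrow several tools. These are averaging over one fast phase [9], the estimation of adiabatic invariants in Gibbs mean [10,11], the slow energy exchange of a fast degree of freedom [12], and Thoma's isotropic averaging for the Coulomb gas [13].

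Section II recalls the dynamics. Section III gives the equilibrium statistics of pairs and triplets. In Section IV we construct the invariant and bound the lifetimes of pairs and jets (Theorem 1). Section V derives the transport properties of vortices (Theorem 2) and tracers (Theorem 3).

## II. Vortex and Passive Tracer Dynamics

We take $N\ge4$ vortices of circulation $2\pi$, seen from a frame rotating with unit angular velocity. The vortices $z_j$ and a tracer $z$ obey

$$\dot z_j=i\sum_{k\ne j}\frac1{\bar z_j-\bar z_k}-iz_j,\qquad \dot z=i\sum_k\frac1{\bar z-\bar z_k}-iz. \tag{1}$$

Both motions are globally defined, and the tracer flow preserves area [14]. The vortex motion is Hamiltonian and preserves the Gibbs measure

$$dP\propto e^{-\beta H}\prod_j d^2z_j,\qquad H=-\sum_{j<k}\ln|z_j-z_k|+\tfrac12\sum_j|z_j|^2. \tag{2}$$

We write $E$ for its mean. The case $\beta=2$ is the Ginibre ensemble.

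As $N\to\infty$, the empirical law of the points $z_j/\sqrt N$ converges in probability to the uniform law on the unit disc [15]. The area per vortex is thus constant, as in the scaling of [4]. Our frame removes the rigid rotation of the patch, whose speed diverges like $\sqrt N$.

The tracer starts uniformly in the disc $\Delta=\{|z|^2\le N+4/\beta\}$, independently of the vortices. Scaling the partition function gives $E|z_1|^2=2/\beta+(N-1)/2$, so $P(z_1\in\Delta)\ge1/2$.

Constants $C,c>0$ may depend on $\beta$ and on fixed exponents, but never on $N$. A nonnegative function of the vortex positions is called *tame* if each of its moments is bounded uniformly in $N$. The letter $\mathcal C$ denotes tame functions, and $\langle y\rangle=1+|y|$.

We shall often use the classical flux bound. If $\Phi\ge0$ and an event forces $\int_0^t\Phi\,dt'\ge1$, then its measure, for any invariant measure, is at most $t$ times the integral of $\Phi$.

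## III. Features of the Vortex Gas: Pairs, Triplets and Some Statistics

### A. Description of the system

Fix a smooth radial function $g$ equal to $\ln|z|$ for $|z|\ge1$. Put $g_\rho(z)=g(z/\rho)+\ln\rho$ and $K_\rho=\nabla g_\rho$, so that $K_\rho=1/\bar z$ for $|z|\ge\rho$. Define

$$u(x)=\sum_lK_1(x-z_l)-x,\qquad A_j=\#\{l:|z_l-z_j|\le8\}+\max_{|x-z_j|\le3}\sum_{n=0}^2|\nabla^nu(x)|.$$

**Lemma 1.** *$A_j$ is tame.*

*Proof.* Consider the entire function

$$F(\zeta)=e^{-\bar z_j\zeta}\prod_{l\ne j}\Big(1+\frac{\zeta}{z_j-z_l}\Big).$$

Shifting $z_j$ by $\zeta$ multiplies $e^{-\beta H}$ by $|F(\zeta)|^\beta e^{-\beta|\zeta|^2/2}$. Hence $E|F(\zeta)|^\beta=e^{\beta|\zeta|^2/2}$. Since $|F|^\beta$ is subharmonic, $B=1+\ln\max_{|\zeta|\le16}|F|$ satisfies $Ee^{\beta B}\le C$.

As $F(0)=1$, Jensen's formula bounds the number of zeros $\zeta_l$ with $|\zeta_l|\le8$ by $CB$. Landau's lemma [16] says that the holomorphic function

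$$F'/F-\sum_{|\zeta_l|\le8}(\zeta-\zeta_l)^{-1}$$

is bounded by $CB$ on $|\zeta|\le4$. On that disc, $\overline{u(z_j+\zeta)}$ is the sum of this function, of $-\bar\zeta$, and of at most $CB$ translates of $\bar K_1$. Cauchy's estimates give $A_j\le CB$. ∎

### B. Distances between vortices

Let $R_k$ be the $k$-point correlation function, and let $n(x)$ count the vortices within distance 1 of $x$. The correlation function seen from vortex 1 is

$$G_k(y_2,\dots,y_k)=\frac1N\int R_k(x,x+y_2,\dots,x+y_k)\,d^2x.$$

The upper bounds below are a variant of those in [13], proved by the same method.

**Lemma 2.** *With $y_1=0$,*

$$R_k(x_1,\dots,x_k)\le C\prod_{i<j}\min(1,|x_i-x_j|)^\beta\;E\prod_in(x_i), \tag{3}$$

$$G_k\le C\prod_{i<j}\min(1,|y_i-y_j|)^\beta,\qquad G_2(w)\ge c|w|^\beta\ \text{ for }|w|\le1. \tag{4}$$

*Proof.* Average $-H$ over independent uniform displacements of $x_1,\dots,x_k$ in unit discs. The quadratic term changes by a constant. By subharmonicity no logarithm decreases, and $\ln|x_i-x_j|$ increases by at least $-\ln\min(1,|x_i-x_j|)-C$. Jensen's inequality and integration over the other vortices give (3). The upper bound on $G_k$ follows from Hölder's inequality in $x$, since

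$$N^{-1}E\int n(x)^k\,d^2x\le\pi EA_1^{k-1}.$$

For the lower bound, put $\varphi(x)=e^{-\beta|x|^2/2}\prod_{l\ge3}|x-z_l|^\beta$. Then $G_2(w)=|w|^\beta G(w)$, where $G(w)$ is the integral of $\varphi(x+w/2)\varphi(x-w/2)$ over $x$ and over a positive measure on $z_3,\dots,z_N$. The Cauchy–Schwarz inequality gives $G(w)\le G(0)$. The function $G$ is radial. Averaging the logarithm of the integrand over the direction of $w$ therefore gives $G(w)\ge e^{-\beta|w|^2/4}G(0)$.

It remains to bound $G(0)$ from below. Cover $\Delta$ by at most $N/4$ squares of side $C$. On average $\Delta$ contains at least $N/2$ vortices. By Cauchy–Schwarz, at least $N/2$ ordered pairs share a square on average. Thus $\int_{|w|\le2C}G_2\ge1/2$, which forces $G(0)\ge c$. ∎

We record three consequences. First, for each $\theta>0$,

$$\max_jA_j\langle z_j-z_1\rangle^{-\theta}\quad\text{is tame.} \tag{5}$$

Indeed, for $q\theta\ge3$, exchangeability bounds its $q$-th moment by $E[A_1^q\sum_j\langle z_j-z_1\rangle^{-3}]$. The last sum is bounded in $L^2$ by (4).

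Second, $|\dot z_1|\le A_1+C\sum_{0<|z_l-z_1|\le1}|z_l-z_1|^{-1}$, so (4) gives

$$E|\dot z_1|^2\le C. \tag{6}$$

Third, tame factors cost little. If $r$ is small and $0\le Y\le r^{-C}\mathcal C'$, then splitting according to whether $\mathcal C\le r^{-\epsilon}$ gives

$$E(\mathcal CY)\le r^{-\epsilon}EY+O(r^\infty). \tag{7}$$

Here $O(r^\infty)$ means smaller than every power of $r$, uniformly in $N$.

### C. Formation of triplets

For distinct $j,k\ge2$, let $L_{jk}=|z_1-z_j|^2+|z_1-z_k|^2+|z_j-z_k|^2$.

**Lemma 3.** *For $\epsilon>0$, small $\rho$ and $\rho^2\le a\le20\rho$,*

$$E\sum_{j,k}\mathbf 1\{|z_j-z_1|\le a,\ L_{jk}\le400\rho^2\}\,\frac{|\dot L_{jk}|}{\rho^2}\le Ca^{2+\beta}\rho^{2+2\beta-\epsilon}. \tag{8}$$

*Proof.* The interactions inside the triplet conserve $L_{jk}$. So $|\dot L_{jk}|$ is at most $C\rho$ times the largest difference between the remaining velocities of its three members.

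Write $1/\bar z=K_1+(1/\bar z-K_1)$. The smooth part, together with the rotation, produces differences of at most $CA_1\rho$. The short-range part of a fourth vortex $z_m$ produces at most

- $C\rho|z_m-z_1|^{-2}$, if $40\rho\le|z_m-z_1|\le2$;
- $C\sum_{\alpha\in\{1,j,k\}}|z_m-z_\alpha|^{-1}$, if $|z_m-z_1|\le40\rho$.

The integral of these bounds over $z_m$ is at most $C\rho\ln(1/\rho)$. By (4), the triplet itself has weight at most $Ca^{2+\beta}\rho^{2+2\beta}$. We conclude using (4) for four points and (7). ∎

## IV. Pairing and Jets

### A. Definitions

Pairs and jets can be treated together. A *dimer* consists of vortex $z_1$ and a companion $z_0$. The companion is either another vortex ($\kappa=1$) or a tracer ($\kappa=0$). We give dimers the invariant measure $Q$ defined by

$$Q(F)=E\sum_{j\ge2}F|_{z_0=z_j}\quad(\kappa=1),\qquad Q(F)=E\int F\,d^2z_0\quad(\kappa=0).$$

Put

$$b=2+\kappa\beta,\qquad p=\min(2+2\beta,\,4+\beta).$$

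Note that $p>2+\beta$ for every $\beta>0$.

Fix a small $\epsilon>0$. For small $r$, let $\rho=r^{1-\epsilon}$ and $\delta=(r/\rho)^2$. We use the coordinates

$$w=z_0-z_1=re^{\ell+i\phi},\qquad z_*=\frac{\kappa z_0+z_1}{1+\kappa},\qquad y_k=z_k-z_*.$$

Let $d$ be the minimum of 1 and of $|y_k|$ over the vortices outside the dimer. Define

$$\mathcal D=\{|\ell|\le3,\ d\ge\rho\},\qquad \mathcal D_0=\{|\ell|\le1,\ d\ge10\rho\}.$$

By (4), $Q(|\ell|\le1)\asymp r^b$, and all but $O(r^b\rho^2)$ of this measure lies in $\mathcal D_0$. The number of vortex companions is at most $A_1$, so (7) also holds for $Q$ restricted to $\mathcal D$.

The *slow variables* are $z_*$, with weight $\Gamma_*=1+\kappa$, and the vortices outside the dimer, with weights $\Gamma_k=1$. Let $D$ denote differentiation in these variables, and let $(X_F)_k=-2i\Gamma_k^{-1}\partial F/\partial\bar z_k$. With $\nu=\kappa/(1+\kappa)$, define the Poisson bracket

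$$[F,G]=|w|^{-2}(F_\ell G_\phi-F_\phi G_\ell)+\nu\,DF(X_G).$$

We regularize the interactions between slow variables at the scale $\rho$:

$$H_e=-\sum_{k<l}\Gamma_k\Gamma_l\,g_\rho(z_k-z_l)+\tfrac12\sum_k\Gamma_k|z_k|^2,\qquad X_e=X_{H_e},\qquad\mathcal LF=DF(X_e).$$

The operator $\mathcal L$ is a derivation of the bracket, and it preserves translation invariance. On $\mathcal D$, equations (1) are exactly

$$\dot F=[F,h+f]+\mathcal LF+\sum_{k<l}DF(X_{W_{kl}}), \tag{9}$$

where

$$h=-(1+\kappa)\ln|w|+\tfrac12|w|^2,\qquad f=\operatorname{Re}\sum_{n\ge2}\frac{(1+\kappa)^{1-n}+(-1)^n\nu^{n-1}}{n}\sum_{k\ne*}\Big(\frac w{y_k}\Big)^n,$$

and $W_{kl}=g_\rho(z_k-z_l)-\ln|z_k-z_l|$.

For $\kappa=1$ this follows by expanding (2), which gives $H=\nu(h+f)+H_e+\sum W_{kl}$. For $\kappa=0$ it is the expansion of the equation for $z_0-z_1$. The term $W_{kl}$ vanishes unless $|z_k-z_l|<\rho$, so it describes the other close pairs. Finally, $[F,h]=\omega F_\phi$ with $\omega=(1+\kappa)|w|^{-2}-1$.

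### B. Influence of the surrounding gas

For a vector $\xi=(\xi_k)$ of slow displacements, with $y_*=0$, put

$$|\xi|_\sigma=\max_k\frac{|\xi_k|}{\langle y_k\rangle^\sigma}+\max_{0<|z_k-z_l|\le1}\frac{|\xi_k-\xi_l|}{\langle y_k\rangle^\sigma|z_k-z_l|},\qquad\|\xi\|_\sigma=|\xi-\xi_*|_\sigma.$$

Componentwise products satisfy $|\xi\xi'|_{\sigma+\sigma'}\le C|\xi|_\sigma|\xi'|_{\sigma'}$. Below, all the $\sigma_i$ are positive, and their sum is strictly less than $\sigma<1$.

Only two facts about the configuration are needed. Let $\tilde u(x)=\sum_l\Gamma_lK_1(x-z_l)-x$, which differs from $u$ by a function bounded together with its derivatives. By (5), for every $\theta>0$,

$$\#\{l:|z_l-z_k|\le4\}+\max_{|x-z_k|\le1}\sum_{n\le2}|\nabla^n\tilde u(x)|\le\mathcal C\langle y_k\rangle^\theta. \tag{10}$$

We always take $\theta$ small compared with the slack in the exponents.

**Lemma 4.** *For $n\ge0$, and for any $\xi$ with $\sum_k\Gamma_k\xi_k=0$,*

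$$\|D^nX_e(\eta^1,\dots,\eta^n)\|_\sigma\le\mathcal C\rho^{-2}\prod_{i=1}^n\|\eta^i\|_{\sigma_i}, \tag{11}$$

$$|D^{n+1}X_e(\xi,\eta^1,\dots,\eta^n)|_{\sigma-3}\le\mathcal C\rho^{-2}|\xi|_{\sigma_0-3}\prod_{i=1}^n\|\eta^i\|_{\sigma_i}. \tag{12}$$

*Proof.* Adding a constant to $\eta^i$ changes neither side, so we assume $\eta^i_*=0$. Apart from the factor $i$ and the rotation term, the $k$-th component of a derivative of order $m$ is

$$\sum_l\Gamma_l\,\nabla^mK_\rho(z_k-z_l)\,[\eta^1_k-\eta^1_l,\dots,\eta^m_k-\eta^m_l],$$

where one argument may be $\xi$. We split $K_\rho=(K_\rho-K_1)+K_1$.

*Short range.* The first kernel is supported in the unit disc, and its $m$-th derivative is bounded by $C(\rho+|z|)^{-1-m}$. Extend each argument to a function $\eta^i(x)$ on $|x-z_k|\le3$ with Lipschitz constant $\Lambda_i\le C\langle y_k\rangle^{\sigma_i}\|\eta^i\|_{\sigma_i}$. For $\xi$ the constant is $C\langle y_k\rangle^{\sigma_0-3}|\xi|_{\sigma_0-3}$.

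Replace $z_k,\eta^i_k$ by $x,\eta^i(x)$. Each summand is then bounded and Lipschitz in $x$, with constant $C\rho^{-2}\prod\Lambda_i$. By (10), at most $\mathcal C\langle y_k\rangle^\theta$ summands are nonzero near $z_k$. This proves both bounds for the short-range part.

*Long range.* Expand the differences. Each resulting term is a product of arguments evaluated at $k$ with $\Psi(z_k)$, where

$$\Psi(x)=\sum_l\Gamma_l\nabla^mK_1(x-z_l)\,a_l$$

and $a_l$ is the product of the arguments evaluated at $l$. It suffices to bound $\Psi$ and $\nabla\Psi$ within distance 1 of $z_k$.

Put the origin at $z_*$ and normalize so that $|a_l|\le\langle y_l\rangle^e$. Here $e\in[0,1)$ if $\xi$ is absent from $a_l$, and $e\in(-3,-2)$ otherwise. By (10), sums can be replaced by integrals at the cost of a factor $\mathcal C$ and of changing $e$ to $e'=e+\theta$. There are four cases.

1. If $m\ge2$, use $\int\langle x-y\rangle^{-3}\langle y\rangle^{e'}d^2y\le C\langle x\rangle^{e'}$. The same estimate bounds $\nabla\Psi$ in cases 3 and 4.

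2. If $m\le1$ and $a_l=1$, then $\Psi$ combines with the rotation term to give $\tilde u$ or $\nabla\tilde u$, and (10) applies.

3. If $m=1$ and $a=\eta^1$, we are estimating (11) and may subtract the constant $\Psi(0)$. Splitting at $|y|=2|x|$ gives
$$\int|\nabla K_1(x-y)-\nabla K_1(-y)|\langle y\rangle^{e'}d^2y\le C\langle x\rangle^{e'}\ln(2+|x|).$$

4. If $m=1$ and $a=\xi$, the condition $\sum\Gamma_l\xi_l=0$ lets us subtract $\nabla K_1(x)$ from the kernel. Splitting at $|y|=|x|/2$ gives
$$\int|\nabla K_1(x-y)-\nabla K_1(x)|\langle y\rangle^{e'}d^2y\le C\langle x\rangle^{e'}\ln(2+|x|).$$

The slack in $\sigma$ absorbs the logarithms and $\theta$. ∎

Let $F$ be a smooth function of $w$ and of the slow variables, invariant under translation of the latter. We say that $F$ has *size* $a$, and write $F\prec a$, if on $\mathcal D$

$$|D^n\tilde F(\eta^1,\dots,\eta^n)|+d^2\,|D^nX_{\tilde F}(\eta^1,\dots,\eta^n)|_{\sigma-3}\le\mathcal Ca\prod_i\|\eta^i\|_{\sigma_i}. \tag{13}$$

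This is required for every $n\ge0$, every admissible choice of exponents, and every derivative $\tilde F=\partial_\ell^j\partial_\phi^kF$, uniformly in $\phi$. The function $\mathcal C$ may depend on these choices, but not on $r$. The bound is pointwise, so $a$ may depend on $d$.

**Lemma 5.** *We have $f\prec r^2d^{-2}$. If $F\prec a$ and $G\prec a'$, then*

$$[F,G]\prec r^{-2}aa',\qquad\mathcal LF\prec\rho^{-2}a. \tag{14}$$

*The $\phi$-average of $F$ has size $a$, and so does the zero-mean $\phi$-primitive of its oscillating part.*

*Proof.* The last statement is immediate. For (14) we apply Leibniz's rule to the identities

$$X_{FG}=FX_G+GX_F,\qquad X_{DF(X_G)}=DX_F(X_G)-DX_G(X_F).$$

The first shows that products multiply sizes, which handles the $w$-part of the bracket. In the slow part, a derivative of $X_F$ or $X_G$ is inserted as an argument in (13). This costs $d^{-2}\le r^{-2}$, because $\|\cdot\|_{\sigma'}\le C|\cdot|_{\sigma-3}$ for every $\sigma'>0$.

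For $\mathcal LF$ we take $G=H_e$ in the second identity. Derivatives of $DF(X_e)$ and of $DX_F(X_e)$ are bounded by (11) and (13). Derivatives of $DX_e(X_F)$ are bounded by (12). That estimate applies because translation invariance gives $\sum_k\Gamma_k(X_F)_k=0$.

Now write $f=\sum_{k\ne*}f_0(w,y_k)$. For $|y|\ge d/2$, the function $\nabla_y^nf_0$ and its $(\ell,\phi)$-derivatives are bounded by $Cr^2|y|^{-2-n}$. Also, with $\eta_*=0$,

$$|\eta_k|\le C\|\eta\|_{\sigma_i}\min(|y_k|,|y_k|^{\sigma_i}).$$

Hence $D^nf$ is bounded by $\mathcal Cr^2d^{-2}\prod\|\eta^i\|_{\sigma_i}$ for $n\ge1$. For $n=0$, the only sum not controlled in absolute value is $\sum_{|y_k|>1}y_k^{-2}$. Up to a tame error it is a component of $\nabla\tilde u(z_*)$, so it is tame by (10).

For arguments of unit norm, the components $k\ne*$ of $D^nX_f$ are at most $Cr^2|y_k|^{-3}$. The component $*$ is minus their sum divided by $\Gamma_*$, so it is at most $\mathcal Cr^2d^{-3}$. When $|y_k-y_l|\ge|y_k|/2$, these bounds control the difference quotients directly. Otherwise we extend the $\eta^i$ as before and use the mean value theorem, which gives $Cr^2|y_k|^{-4}\langle y_k\rangle^\sigma$. Thus $|D^nX_f|_{\sigma-3}\le\mathcal Cr^2d^{-4}$. The $(\ell,\phi)$-derivatives of $f$ obey the same estimates. ∎

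### C. An adiabatic invariant

**Lemma 6.** *For every $n_0\ge1$ there is a function $J$ such that, on $\mathcal D$, $|J-\ell|\le\mathcal C\delta$ and*

$$|\dot J|\le\mathcal C\Big(r^{-2}\delta^{n_0}+\frac{r^2}{d^4}\sum_{k<l}\langle y_k\rangle^{-5/2}\,\mathbf 1\{|z_k-z_l|<\rho\}\Big). \tag{15}$$

*Proof.* Adjoin to the Lie algebra of the bracket an element $H_e$ with $[F,H_e]=\mathcal LF$. We work with formal series in a parameter $\lambda$. We seek $\chi=\sum_{n\ge1}\lambda^n\chi_n$ such that

$$e^{[\,\cdot\,,\chi]}\big(h+\lambda(f+H_e)\big)=h+\lambda H_e+\sum_{n\ge1}\lambda^nh_n,\qquad\partial_\phi h_n=0. \tag{16}$$

At order $n$ this reads $-\omega\,\partial_\phi\chi_n+S_n=h_n$. Here $S_1=f$. For $n\ge2$, $S_n$ is a finite combination of iterated brackets of $h$, $f$ or $H_e$ with $\chi_1,\dots,\chi_{n-1}$. We let $h_n$ be the average of $S_n$, and let $\omega\chi_n$ be the zero-mean primitive of $S_n-h_n$.

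Put $a_n=r^2d^{-2}\delta^{n-1}$, so that $a_n\le\delta^n$ and $a_ia_j\le a_{i+j}$. Suppose that $\chi_j\prec r^2a_j$ for $j<n$. By Lemma 5,

$$[h,\chi_j]\prec a_j,\qquad[H_e,\chi_j]\prec a_{j+1},\qquad[F,\chi_j]\prec a_{i+j}\ \text{ if }F\prec a_i.$$

It follows that $S_n\prec a_n$. Since $\omega^{-1}$ and its $\ell$-derivatives are $O(r^2)$, we get $\chi_n\prec r^2a_n$, which closes the induction.

The function $\ell$ commutes with the right side of (16). Therefore

$$e^{-[\,\cdot\,,\chi]}\ell=\ell+\sum_{n\ge1}\lambda^nJ_n$$

commutes with $h+\lambda(f+H_e)$. Since $[\ell,\chi_j]=|w|^{-2}\partial_\phi\chi_j\prec a_j$, we have $J_n\prec a_n$. Set $J=\ell+J_1+\dots+J_{n_0}$. Then $|J-\ell|\le\mathcal C\delta$, and all lower orders cancel in

$$[J,h+f]+\mathcal LJ=[J_{n_0},f]+\mathcal LJ_{n_0}\prec r^{-2}\delta^{n_0}.$$

It remains to bound the last term of (9). By antisymmetry $DJ(X_{W_{kl}})=-DW_{kl}(X_J)$. The function $W_{kl}$ depends only on $z_k-z_l$, and its gradient is at most $C/|z_k-z_l|$. So this term is bounded by a difference quotient of $X_J$. By (13) with $\sigma=1/2$, that quotient is at most $\mathcal Cr^2d^{-4}\langle y_k\rangle^{-5/2}$. ∎

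This last step is why the other close pairs do little harm: their large velocities cancel in $\dot J$.

We now integrate (15) over $\mathcal D$, using

$$d^{-4}\le1+\sum_m|y_m|^{-4}\,\mathbf 1\{\rho\le|y_m|\le1\}.$$

By (4), the dimer contributes a factor $r^b$ and the other pair a factor $\rho^{2+\beta}$. The vortex $m$, whether or not it belongs to that pair, contributes at most

$$C\int_\rho^1y^{(1+\kappa)\beta-3}\,dy\le C\big(1+\rho^{(1+\kappa)\beta-2}\big)\ln(1/\rho).$$

Take $n_0$ large and apply (7). Since $\min(4+\beta,\,2+(2+\kappa)\beta)\ge p$, we obtain

$$Q(|\dot J|\mathbf 1_{\mathcal D})\le Cr^{b+p-C\epsilon}.$$

Here and below, the constant multiplying $\epsilon$ in an exponent depends only on $\beta$.

Call a *passage* a piece of trajectory inside $\mathcal D$ along which $|\ell|$ goes from 1 to 3, or from 3 to 1. Put

$$\Phi=|\dot J|+|\dot\ell|\,\mathbf 1\{|J-\ell|>1/4\}.$$

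Every passage has $\int\Phi\,dt\ge1/2$. Indeed, suppose that $|J-\ell|\le1/4$ at some time with $|\ell|\in[1,3/2]$ and at some time with $|\ell|\in[5/2,3]$. Then $J$ changes by at least $1/2$. Otherwise one of these two intervals is crossed entirely with $|J-\ell|>1/4$.

The second term of $\Phi$ requires $\mathcal C\delta>1/4$, and $|\dot\ell|\le\mathcal C\rho^{-2}$. Its integral over $\mathcal D$ is therefore $O(r^\infty)$. The flux bound gives

$$Q(\text{a passage occurs during }[0,t])\le Ct\,r^{b+p-C\epsilon}. \tag{17}$$

### D. Pairing and trapping times

The *tagged particle* is vortex 1 if $\kappa=1$, and the tracer if $\kappa=0$.

**Theorem 1.** *Let $\beta>0$, $0<p'<p$ and $t=r^{-p'}$. As $r\to0$, uniformly in $N\ge4$, all dimers with $|\ell(0)|\le1$, except for a set of $Q$-measure $o(r^b)$, have the following properties.*

*(i) They satisfy $e^{-3}r\le|z_0-z_1|\le e^3r$ throughout $[0,t]$.*

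*(ii) The speed of the tagged particle lies between $1/(25r)$ and $25/r$, outside a set of times whose duration and contribution to the arclength are both at most 1.*

*Proof.* Choose $\epsilon$ small compared with $p-p'$. We may assume that the dimer starts in $\mathcal D_0$. We show that it stays in $\mathcal D$. An exit through $|\ell|=3$ requires a passage, which has measure $o(r^b)$ by (17). It remains to consider an exit through $d=\rho$.

Let $\kappa=1$ and $z_0=z_j$. Then $L_{jk}=2|y_k|^2+\frac32|w|^2$. For some $k$ this quantity falls from $200\rho^2$ to $3\rho^2$, while $|w|\le e^3r$. Lemma 3 with $a=e^3r$ bounds the measure of this event by $Ct\,r^b\rho^{2+2\beta-\epsilon}=o(r^b)$.

Let $\kappa=0$. Then some distance $|z_k-z_1|$ falls from $e^2\rho$ to $\rho$. Regard $(z_k,z_1)$ as a vortex dimer at the scale $r'=\rho/e$, and put $\rho'=r'^{\,1-\epsilon}$. There are two possibilities.

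- This dimer makes a passage. By (17) the probability is at most $Ct\,r'^{\,2+\beta+p-C\epsilon}$.
- A third vortex comes within $\rho'$ of its centre, so that some $L_{jk}\le3\rho'^2$. Then either $L_{jk}\le400\rho'^2$ initially, or $L_{jk}$ falls from $400\rho'^2$ to $3\rho'^2$. By (4) and Lemma 3 with $a=20\rho'$, the probability is at most $C(1+t)\rho'^{\,4+3\beta-\epsilon}$.

Both probabilities tend to zero, since $2+\beta+p$ and $4+3\beta$ exceed $p$. These events involve only the vortices. Integrating over the initial annulus of $z_0$ therefore gives a measure $o(r^2)$. This proves (i).

On $\mathcal D$, the partner gives the tagged particle a velocity of modulus $1/|w|$, and the remaining velocity is at most $\mathcal C/\rho$. So the speed lies in the stated range whenever $\mathcal C\le r^{-\epsilon/2}$. The time spent and the distance travelled in $\mathcal D\cap\{\mathcal C>r^{-\epsilon/2}\}$ have $Q$-integral $O(r^\infty)$. Markov's inequality gives (ii). ∎

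For $\kappa=0$, the theorem describes jets in the coarse-grained sense of [4]. With probability tending to one, almost all the area of the annulus $r/e\le|z-z_1|\le er$ travels with vortex 1 for a time $r^{-p'}$. The annuli form a nested family, with longer guaranteed lifetimes further inside.

Call the tagged particle a *survivor at scale $r$* if it belongs to a dimer that starts in $\mathcal D_0$ and satisfies (i) and (ii). In $\mathcal D_0$ its partner is unique. For vortices, probabilities thus equal $Q$-measures. For tracers they equal $N/|\Delta|$ times $Q$-measures restricted to $z_0\in\Delta$, and $Q(|\ell|\le1,\,z_0\in\Delta)\ge cr^2$ because $P(z_1\in\Delta)\ge1/2$. In both cases,

$$\operatorname{Prob}(\text{survivor at scale }r)\ge cr^b. \tag{18}$$

Fix any threshold distance. Let $\tau$ be the time during which the tagged particle stays within that distance of one and the same partner vortex. Then (18) gives

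$$\operatorname{Prob}(\tau>t)\ge c\,t^{-b/p'}\qquad(t\ge t_0,\ N\ge4). \tag{19}$$

Since $b<p$, this lower bound is not integrable when $p'$ is close to $p$.

The statistics in [4] count episodes, whereas (19) starts at a stationary time. A density of episodes proportional to $\tau^{-\gamma}$ corresponds to a stationary tail $t^{2-\gamma}$. Any such exponent must therefore satisfy

$$\gamma\le2+b/p<3. \tag{20}$$

This is the divergence of the second moment suggested in [4], now established at every temperature and uniformly in $N$.

## V. Transport Properties

### A. Definitions

Following [4], we consider the arclength of the tagged particle and its moments,

$$s(t)=\int_0^t|\dot z|\,dt',\qquad M_q(t)=E|s(t)-Es(t)|^q.$$

For a tracer, $E$ includes the initial position. To see whether the anomaly is only an effect of unbounded speeds, we also consider

$$s^V(t)=\int_0^t\min(|\dot z|,V)\,dt'$$

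and its centred moments $M_q^V$. The exponents in the thermodynamic limit are

$$\mu(q)=\liminf_{t\to\infty}\,\liminf_{N\to\infty}\frac{\ln M_q(t)}{\ln t},$$

and likewise $\mu^V(q)$.

In this section $2+\beta<p'<p$ and $r=t^{-1/p'}$. The cutoff $V$ is any fixed number above a constant $V_0(\beta)$. The time $t$ exceeds a constant $t_0$ independent of $N$.

### B. Vortex transport

**Theorem 2.** *For a vortex, for every $\beta>0$ and $N\ge4$,*

$$M_q(t)\ge c\,t^{\,q-(2+\beta-q)/p'}\quad(0<q<2+\beta),\qquad M_q^V(t)\ge c\,t^{\,q-(2+\beta)/p'}\quad(q>0). \tag{21}$$

*In particular*

$$1<2-\frac\beta p\le\mu(2)\le2,\qquad\mu^V(2)\ge2-\frac{2+\beta}p>1.$$

*If $N\ge t$, then with probability at least $c$ the first bound in (21) also holds for the empirical moment $N^{-1}\sum_j|s_j-\bar s|^q$ of a single $N$-vortex trajectory, where $\bar s=N^{-1}\sum_js_j$.*

*Proof.* Stationarity and (6) give $Es\le Ct$ and $M_2\le Ct^2$. A survivor has $s\ge(t-1)/(25r)$. Hence (18) yields $M_q\ge cr^{2+\beta}(t/r)^q$.

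For $V\ge V_0$ we have $Es^V\le Vt/2$, while a survivor has $s^V\ge V(t-1)$. This gives $M_q^V\ge cr^{2+\beta}t^q$.

For the last statement, let $Y'$ be the fraction of vortices that are survivors. Let $NY$ count the ordered pairs initially within distance $er$. Then $Y'\le Y$, and $EY'\ge cr^b$. By (3), the terms of $EY^2$ with four distinct indices sum to at most

$$Cr^{2b}\,E\Big(N^{-1}\sum_jA_j\Big)^2\le Cr^{2b}.$$

By (4), the other terms sum to at most $Cr^b/N$. This is at most $Cr^{2b}$, because $N\ge t\ge r^{-b}$.

The Paley–Zygmund inequality now gives $Y'\ge cr^b$ with probability at least some $c_1>0$. By Markov's inequality, $\bar s\le Ct$ outside an event of probability $c_1/2$. When both hold, the survivors contribute $cr^b(t/r)^q$ to the empirical moment. ∎

The last statement shows that the anomaly does not come from mixing different energies in the canonical ensemble. It is already present in the average over the vortices of one trajectory.

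### C. Passive tracers

**Theorem 3.** *For a tracer, for every $\beta>0$ and $N\ge4$,*

$$M_q(t)\ge c\,t^{\,q-(2-q)/p'}\quad(0<q<2),\qquad M_2(t)=\infty.$$

*For $N\ge N_0(t)$ and $q>0$, we also have $M_q^V(t)\ge c\,t^{\,q-2/p'}$. In particular*

$$\mu^V(2)\ge2-\frac2p>1.$$

*Proof.* Survivors at scale $r$ have $s\le25t/r+1$. Survivors at scale $10^{-4}r$ have $s\ge400(t-1)/r$. Both groups have probability at least $cr^2$. Whatever the centring constant, one group deviates from it by at least $t/r$, so $M_q\ge cr^2(t/r)^q$. For $q=2$, each of the disjoint groups at the scales $10^{-4n}r$, with $n$ large, contributes at least $ct^2$. Hence $M_2=\infty$.

For $M_q^V$, survivors again have $s^V\ge V(t-1)$. It is therefore enough to prove that $Es^V\le(1-c)Vt$, with $c$ independent of $t$.

Let $\mathcal A$ be the set of states of the vortices and tracer with $|z|\le0.9\sqrt N$ and $|\dot z|\le V/2$. Choose $K$ such that $P(A_1>K)\le0.1$. For large $N$, on average at least $N/2$ vortices satisfy both $A_j\le K$ and $|z_j|\le0.8\sqrt N$.

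The integral of $|\dot z|$ over the unit disc around such a vortex is at most $CK$. For $V\ge V_0$, half of that disc thus belongs to $\mathcal A$. No point lies in more than $K$ of these discs. So $\mathcal A$ has measure at least $cN$ for the invariant measure $P\otimes d^2z$.

Suppose that a state lies in $\mathcal A$ at a given time $t'\le t$, and that its tracer started outside $\Delta$. Then the tracer has travelled at least $0.1\sqrt N$ inside the disc $|z|\le\sqrt N$. By the flux bound, such states have measure at most

$$\frac{10t}{\sqrt N}\,E\int_{|z|\le\sqrt N}|\dot z|\,d^2z=10tN\,E\int_{|x|\le1}\Big|\frac1N\sum_j\frac1{\bar x-\bar z_j/\sqrt N}-x\Big|\,d^2x.$$

The kernel is a bounded continuous function of the source position, with values in $L^1$ of the unit disc. Its average over the uniform law on that disc equals $x$. The convergence recalled in Section II therefore makes the last expectation tend to zero.

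Thus, for $N\ge N_0(t)$, the tracer lies in $\mathcal A$ with probability at least $c$ at every time in $[0,t]$. This gives the required bound on $Es^V$. ∎

The bounds are collected in Table I.

| | general $\beta$ | $\beta=1/2$ | $\beta=2$ | $\beta=6$ |
|---|---|---|---|---|
| lifetime exponent $p$ | $\min(2+2\beta,4+\beta)$ | $3$ | $6$ | $10$ |
| pairing, $\gamma\le$ | $2+(2+\beta)/p$ | $17/6$ | $8/3$ | $14/5$ |
| jets, $\gamma\le$ | $2+2/p$ | $8/3$ | $7/3$ | $11/5$ |
| vortices, $\mu(2)\ge$ | $2-\beta/p$ | $11/6$ | $5/3$ | $7/5$ |
| tracers, $\mu^V(2)\ge$ | $2-2/p$ | $4/3$ | $5/3$ | $9/5$ |

*Table I. Bounds on the lifetime and transport exponents in the thermodynamic limit.*

## VI. Conclusion and Discussions

We have proved that pairs and jets survive in an arbitrarily large equilibrium gas of point vortices. They last long enough to make the arclength superdiffusive at every positive temperature, for vortices and for tracers, even when speeds are capped. No assumption of ergodicity, mixing or fractional kinetics enters the proof. The result rests on one inequality: the probability $r^b$ of a structure decreases more slowly than its guaranteed lifetime $r^{-p'}$ increases.

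For $\beta<2/3$, the vortex exponent is strictly larger than the value $1.8$ measured in [4], and it tends to 2 as $\beta\to0$. In that limit our lower bound is sharp. It also follows that $1.8$ cannot be a universal asymptotic exponent for large systems.

At fixed $\beta$, we do not claim that $p$ is optimal. Its two branches come from our estimates for the arrival of a third vortex and for the influence of another close pair, and finer arguments could improve either. The theorems concern Gibbs-distributed data and the arclength in the rotating frame. They do not determine the finite-time exponents of the particular 4- and 16-vortex trajectories of [4], nor the growth of the displacement. Upper bounds on $\mu(2)$ below the ballistic value would require showing that the gas does destroy its pairs, and this remains open.
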